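\documentclass[10pt]{article}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Lloc}{\mathbb L}
\newcommand{\cC}{\mathcal C}
\newcommand{\wU}{\widetilde U}
\newcommand{\wF}{\widetilde F}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\begin{document}

\title{Consistency of forward recursive aggregator systems\\ without bounds on the model inputs}
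\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine when a regular solution of the forward recursive HJB SPDE is a forward recursive utility. The candidate optimal wealth never explodes, and it reaches zero only if the accumulated recursive discount diverges. This yields a necessary and sufficient condition for consistency, together with an optimal one-sided growth condition that involves no bound on volatility, consumption or risk tolerance. For the Epstein--Zin aggregator with risk aversion $\gamma$ and elasticity of intertemporal substitution $\eta$, we settle all parameter regimes. If $(1-\gamma)/(1-1/\eta)>0$, every regular solution is consistent, in every It\^o market. If this ratio is negative, we construct a smooth global solution that admits no optimal policy.
\end{abstract}

\section{Introduction}\label{sec:1}

This paper concerns forward recursive utilities and the step that turns a solution of their Bellman equation into an optimality criterion, namely the admissibility of the candidate optimal policy. We give an exact criterion for this step and identify the Epstein--Zin preferences for which it is automatic.

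Recursive utilities, due to \citet{EZ89} and, in continuous time, to \citet{DE92}, aggregate current consumption with continuation utility. Forward performance criteria are random fields generated forward in time from an initial utility and a chosen volatility \citep[see][]{MZ10}. The two notions were recently combined by \citet{BMZ26}. In their framework, a random field $U(t,x)$ and an aggregator $F(t,c,u)$ form a \emph{consistent} system if
\begin{equation}\label{eq:V}
V_t^{\pi,c}=U(t,X_t^{\pi,c})+\int_0^tF\bigl(s,c_s,U(s,X_s^{\pi,c})\bigr)\,ds,\qquad t\ge0,
\end{equation}
is a local supermartingale for admissible investment and consumption policies $(\pi,c)$, and a local martingale for one of them. The first requirement follows when $U$ solves a fully nonlinear HJB SPDE. The second also needs the wealth generated by the feedback policy to exist, and to stay positive, at all times.

So far, this has been secured through bounds that are uniform in wealth. In the time-additive case, \citet{EKM13} bound the derivatives of the volatility $\delta$ of $U$ so that the equation for the optimal state price density is globally Lipschitz. They then pass to the optimal wealth through the marginal utility. Consumption was incorporated by \citet{EKHM18}, and bounds of a related type are assumed by \citet{LSZ25} for real-valued wealth. In the recursive case, the only general result known to us is \citet[Theorem~3.12, ``Admissibility and primal--dual consistency'']{BMZ26}. Write $c^\star$ for the feedback consumption, $\alpha^\star=-F_u(t,c^\star,U)$ for the \emph{recursive discount rate}, and $Q_t$ for the projection onto the untraded directions. That theorem assumes, for all $x>0$ and suitably integrable processes $K^i$,
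\begin{align}
&|\delta_x|\le K^1_tU_x,\qquad |Q_t\delta_{xx}|\le K_t^2|U_{xx}|,\tag{A1}\label{A1}\\
&c^\star\le K_t^3x,\qquad |U_x/(xU_{xx})|\le K_t^4,\tag{A2}\label{A2}\\
&|\alpha^\star|+|U_x\,\partial_x\alpha^\star/U_{xx}|\le K_t^0.\tag{A3}\label{A3}
\end{align}
Its authors leave the necessity of these bounds open, and their Epstein--Zin examples are homothetic.

We first show that \eqref{A1} and \eqref{A2} play no role in consistency, and that \eqref{A3} can be reduced to an upper bound on $\alpha^\star$. The reason is that deflated wealth and discounted marginal utility are both nonnegative local supermartingales. The former keeps wealth away from infinity. The latter, together with the Inada condition, keeps it away from zero for as long as $\int\alpha^\star dt$ stays bounded above. Theorem~\ref{thm:main} turns this into a necessary and sufficient condition. It also shows that, apart from local integrability, it suffices to have
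\[
\alpha^\star(t,x)\le K_t\,\ell\bigl(U_x(t,x)\bigr)\quad\text{for }x\le1,\qquad\text{where }\int_1^\infty\frac{dy}{y\,\ell(y)}=\infty .
\]
The integral condition cannot be weakened. For time-additive criteria, no condition remains at all. Dual consistency does need a further hypothesis, and we give two alternative ones that are much weaker than \eqref{A1}--\eqref{A3}.

We then ask whether, for the Epstein--Zin aggregator, the SPDE alone implies consistency. This aggregator is not Lipschitz, and no bound on $\alpha^\star$ is apparent. The answer depends only on the sign of $\lambda=(1-\gamma)/(1-1/\eta)$. It is positive for all $\lambda>0$ and negative for all $\lambda<0$ (Theorem~\ref{thm:EZ}). The same threshold separates well-founded problems from those with utility bubbles in the classical infinite horizon theory of \citet{HHJ23}, although the failure found here occurs in finite time. In the empirically relevant regime $\gamma>1$, $\eta>1$ \citep[see][]{Xing17}, we also show that, if the intensity of the aggregator is bounded above and away from zero, uniform integrability of $U$ restores consistency.

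Several ingredients come from earlier work. The dynamics of the marginal utility along the optimal wealth are those of \citet[Lemma~B.2]{BMZ26}. The use of the marginal utility to link two SDEs, and the solution of utility SPDEs by characteristics, go back to \citet{EKM13}. The counterexample uses local martingales that reach zero in an arbitrarily short time, as in \citet{Dudley77} and in the suicide strategies of \citet{HP81}.

\bigskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:2} sets out the market, the SPDE and the dual criterion. Section~\ref{sec:3} contains the general results and examples showing that their hypotheses are needed. Section~\ref{sec:4} treats the Epstein--Zin aggregator. The proofs of the general theorems are in Appendix~\ref{app:A}, and the counterexample is constructed in Appendix~\ref{app:B}.

\section{Forward recursive aggregator systems and regular solutions}\label{sec:2}

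Let $W$ be a $d$-dimensional Brownian motion and $(\mathcal F_t)_{t\ge0}$ its augmented filtration. A process is \emph{locally integrable} if its paths are a.s.\ integrable on every $[0,T]$. For a progressive field $\psi(t,x)$ that is continuous in $x$, we write $\psi\in\Lloc^p$ if $\sup_{x\in K}|\psi(\cdot,x)|^p$ is locally integrable for each compact subset $K$ of the spatial domain. Identities and inequalities between coefficients are understood for $dt\otimes d\mathbb P$-a.e.\ $(t,\omega)$ and all values of the spatial variable.

The market has a riskless numeraire and $n\le d$ risky assets, with a predictable volatility matrix $\sigma_t$ of full row rank. The market price of risk $\theta_t\in\operatorname{Im}\sigma_t^\top$ is predictable, and $|\theta|^2$ is locally integrable. Let $P_t$ be the orthogonal projection onto $\operatorname{Im}\sigma_t^\top$ and $Q_t=I_d-P_t$. Wealth evolves as
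\[
dX_t^{\pi,c}=X_t^{\pi,c}\,\pi_t^\top\sigma_t(\theta_t\,dt+dW_t)-c_t\,dt,\qquad X_0^{\pi,c}=x>0 .
\]
A progressive pair $(\pi,c)$ is \emph{admissible} if $c>0$, the process $c+|\sigma^\top\pi|^2$ is locally integrable, and $X^{\pi,c}$ is strictly positive. A \emph{state price density} is a positive solution of $dY_t=Y_t(-\theta_t+\nu_t)^\top dW_t$, where $P_t\nu_t=0$ and $|\nu|^2$ is locally integrable. We denote by $Y^0$ the one with $\nu=0$ and $Y_0^0=1$.

\subsection{The forward recursive HJB SPDE}

Throughout, $\mathcal U$ is an open interval and $F(t,c,u)$, for $c>0$ and $u\in\mathcal U$, is a progressive field. It is continuously differentiable in $(c,u)$, strictly increasing and strictly concave in $c$, and satisfies $F_c(t,0+,u)=\infty$ and $F_c(t,\infty,u)=0$. The transform $\wF(t,y,u)=\sup_{c>0}(F(t,c,u)-yc)$ then has a unique maximizer $c$, which is continuous in $(y,u)$, and $\wF_y=-c$, $\wF_u=F_u(t,c,u)$.

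\begin{definition}\label{def:reg}
A $\mathcal U$-valued field with dynamics $dU(t,x)=b(t,x)\,dt+\delta(t,x)^\top dW_t$, $x>0$, is a \emph{regular solution} if:
\begin{itemize}
\item[(i)] almost surely, $U,U_x,U_{xx},U_{xxx}$ are continuous in $(t,x)$, $U_x>0>U_{xx}$, and $U_x(t,0+)=\infty$, $U_x(t,\infty)=0$ for all $t\ge0$;
\item[(ii)] $U$ and the inverse marginal $I(t,\cdot)=U_x(t,\cdot)^{-1}$ are $\mathcal K^{2,\varepsilon}_{\mathrm{loc}}$-semimartingale fields, as in \citet[Appendix~A]{BMZ26};
\item[(iii)] the drift satisfies
\begin{equation}\label{eq:SPDE}
b=\frac{|U_x\theta_t+P_t\delta_x|^2}{2U_{xx}}-\wF(t,U_x,U).
\end{equation}
\end{itemize}
\end{definition}

These properties hold under the hypotheses of \citet[Theorem~3.12]{BMZ26} with \eqref{A1}--\eqref{A3} deleted. (The joint continuity of $U_{xxx}=-U_{xx}^3I_{yy}$ comes from (ii).) We use (ii) only through the following consequences, recalled in that appendix. We have $b,b_x\in\Lloc^1$ and $\delta,\delta_x,\delta_{xx}\in\Lloc^2$. The field $U_x$ has characteristics $(b_x,\delta_x)$. The It\^o--Ventzel formula \citep[Theorem~3.3.1]{Kunita90} applies to $U$, to $U_x$, and to the conjugate $\wU(t,y)=\sup_{x>0}(U(t,x)-xy)$.

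\begin{definition}
The system $(U,F)$ is \emph{consistent at $x$} if, among the admissible pairs with initial wealth $x$ for which the integrand in \eqref{eq:V} is locally integrable, $V^{\pi,c}$ is always a local supermartingale and is a local martingale for at least one pair. Such a pair is \emph{optimal}.
\end{definition}

For a regular solution, let $c^\star(t,x)$ be the maximizer in $\wF(t,U_x,U)$, and set
\[
\sigma^\star=-\frac{U_x\theta_t+P_t\delta_x}{U_{xx}},\qquad
\alpha^\star=-F_u(t,c^\star,U),\qquad
\Sigma(t,y)=-y\theta_t+Q_t\delta_x(t,I(t,y)).
\]
The feedback portfolio $\pi^\star$ is determined by $x\sigma_t^\top\pi^\star=\sigma^\star$. For an admissible pair, write $v=X\sigma^\top\pi$. The It\^o--Ventzel formula and \eqref{eq:SPDE} give, with all fields evaluated at $(t,X_t)$,
\begin{equation}\label{eq:H}
\begin{aligned}
dU(t,X_t)&=\bigl(H_t-F(t,c_t,U)\bigr)dt+(\delta+U_xv_t)^\top dW_t,\\
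H_t&=\tfrac12U_{xx}|v_t-\sigma^\star|^2+F(t,c_t,U)-c_tU_x-\wF(t,U_x,U)\le0 .
\end{aligned}
\end{equation}
Moreover, $H_t=0$ if and only if $v_t=\sigma^\star$ and $c_t=c^\star$. The supermartingale requirement thus always holds, and the question is whether the equation
\begin{equation}\label{eq:X}
dX_t=\sigma^\star(t,X_t)^\top(\theta_t\,dt+dW_t)-c^\star(t,X_t)\,dt,\qquad X_0=x,
\end{equation}
has a global positive solution. Solutions of SDEs on $(0,\infty)$ are considered up to their \emph{lifetime}, the limit of the exit times from $(1/j,j)$ as $j\to\infty$. A solution is the \emph{greatest} one if it dominates every other solution for as long as both are defined.

\subsection{The dual criterion}

Let $\hat u(t,y)=U(t,I(t,y))=\wU-y\wU_y$. The conjugate system is \emph{dual consistent at $y$} if
\[
\mathcal Z_t=\wU(t,Y_t)+\int_0^t\wF\bigl(s,Y_s,\hat u(s,Y_s)\bigr)\,ds
\]
is a local submartingale for all state price densities with $Y_0=y$ and locally integrable integrand, and a local martingale for one of them. By \citet[Proposition~3.3 and the proof of Theorem~3.6]{BMZ26}, for a regular solution the drift of $\mathcal Z$ equals $\frac12\wU_{yy}|Y_t\nu_t-Q_t\delta_x(t,I(t,Y_t))|^2$. Hence dual consistency at $y$ is equivalent to the existence of a global positive solution of
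\begin{equation}\label{eq:Y}
dY_t=\Sigma(t,Y_t)^\top dW_t,\qquad Y_0=y .
\end{equation}

\section{Admissibility and duality results}\label{sec:3}

\subsection{An exact criterion for consistency}

The following assumption makes \eqref{eq:X} locally solvable. It does not restrict the behavior of any field as $x\to0$ or $x\to\infty$, and it holds whenever $F_c$ and $F_u$ are continuous in $(t,c,u)$.

\begin{assumption}\label{asm:loc}
The positive part of $\alpha^\star$ belongs to $\Lloc^1$.
\end{assumption}

\begin{theorem}[Admissibility and consistency]\label{thm:main}
Let $U$ be a regular solution satisfying Assumption~\ref{asm:loc}. For each $x>0$, equation \eqref{eq:X} has a greatest solution $X^\star$, with lifetime $\zeta$. For $t<\zeta$, set
\[
D_t^\star=U_x(t,X_t^\star),\qquad A_t=\int_0^t\alpha^\star(s,X_s^\star)\,ds,\qquad Y_t^\star=e^{-A_t}D_t^\star .
\]
\begin{itemize}
\item[\rm(1)] \textit{Ruin.} Almost surely on $\{\zeta<\infty\}$, we have $X_t^\star\to0$ and $A_t\to+\infty$ as $t\uparrow\zeta$.

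\item[\rm(2)] \textit{Exact criterion.} The following are equivalent:
\begin{itemize}
\item[\rm(a)] $(U,F)$ is consistent at $x$;
\item[\rm(b)] $\zeta=\infty$ a.s.;
\item[\rm(c)] $\sup_{t<\zeta\wedge T}A_t<\infty$ a.s., for every $T>0$.
\end{itemize}
In this case, the feedback pair along $X^\star$ is admissible and optimal, and $Y^\star$ is a state price density.

\item[\rm(3)] \textit{One-sided growth condition.} Let $K\ge0$ be locally integrable, and let $\ell:(0,\infty)\to(0,\infty)$ be continuous and nondecreasing, with $\int_1^\infty dy/(y\ell(y))=\infty$. If
\begin{equation}\label{eq:osgood}
\alpha^\star(t,x)\le K_t\,\ell\bigl(U_x(t,x)\bigr),\qquad 0<x\le1,
\end{equation}
then $(U,F)$ is consistent at every $x>0$.

\item[\rm(4)] \textit{The two solution families.} Suppose that $(U,F)$ is consistent at every $x$, and that $\alpha^\star(t,\cdot)$ is Lipschitz on compact sets, with locally integrable constants. Then $X^\star(x)$ is the unique solution of \eqref{eq:X}. For each $y>0$, the equation
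\begin{equation}\label{eq:D}
dD_t=\alpha^\star(t,I(t,D_t))\,D_t\,dt+\Sigma(t,D_t)^\top dW_t,\qquad D_0=y,
\end{equation}
has a unique solution $D^\star(y)$, which is global and positive. Both families are strictly increasing in their initial values, and $U_x(t,X^\star_t(x))=D^\star_t(U_x(0,x))$.
\end{itemize}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:A}.
\end{proof}

\subsection{Dual consistency and the Fenchel equalities}

The variational transforms below follow \citet{MX18} and \citet[Section~3.4]{BMZ26}. If $F$ is convex in $u$, let $\widehat F(t,c,\alpha)=\inf_{u}(F(t,c,u)+\alpha u)$. If instead $F$ is jointly concave in $(c,u)$, replace the infimum by a supremum. In both cases, let $G(t,y,\alpha)=\sup_{c>0}(\widehat F(t,c,\alpha)-yc)$.

\begin{theorem}[Duality]\label{thm:dual}
Let $U$ be a regular solution.
\begin{itemize}
\item[\rm(1)] Equation \eqref{eq:Y} has a unique global positive solution, and the conjugate system is dual consistent, for every $y>0$, provided that one of the following holds for a locally integrable $K\ge0$:
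\begin{align}
|Q_t\delta_x|^2&\le K_t\,U_x^2&&\text{for }x\ge1,\label{eq:D1}\\
\alpha^\star U_x/|U_{xx}|&\le c^\star+K_t\,x&&\text{for }x\ge1.\label{eq:D2}
\end{align}
\item[\rm(2)] Suppose that the conditions of Theorem~\ref{thm:main}(2) hold, and that $F$ is convex in $u$ or jointly concave. Then, along the optimum,
\[
\wU(t,D^\star_t)=U(t,X^\star_t)-X_t^\star D_t^\star,\qquad
G(t,D_t^\star,\alpha_t^\star)=\widehat F(t,c_t^\star,\alpha^\star_t)-D_t^\star c_t^\star .
\]
\end{itemize}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:A}.
\end{proof}

Condition \eqref{A3} implies Assumption~\ref{asm:loc}, the bound \eqref{eq:osgood} with $\ell=1$, and the Lipschitz hypothesis in Theorem~\ref{thm:main}(4). The first half of \eqref{A1} implies \eqref{eq:D1}. The two theorems therefore contain \citet[Theorem~3.12]{BMZ26}. Note also that \eqref{eq:D1} is void in a complete market. The next consequence involves the aggregator only.

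\begin{corollary}
If $F_u\ge-K_t$ for a locally integrable $K\ge0$, then every regular solution is consistent at every $x$. If $F$ does not depend on $u$, then every regular solution satisfies all the conclusions of Theorems~\ref{thm:main} and~\ref{thm:dual}.
\end{corollary}

\begin{proof}
In the first case $\alpha^\star\le K$. In the second $\alpha^\star=0$, so that \eqref{eq:D2} also holds.
\end{proof}

\subsection{Sharpness of the hypotheses}

\begin{proposition}\label{prop:sharp}
\begin{itemize}
\item[\rm(1)] Let $\ell>0$ be continuously differentiable, with $\int_1^\infty dy/(y\ell(y))<\infty$. There is a regular solution with $\alpha^\star=\ell(U_x)$ that is consistent at no $x>0$.
\item[\rm(2)] There is a regular solution that is consistent at every $x$ and dual consistent at no $y$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Take $\theta=0$, $U(t,x)=\log x$, $\rho(u)=\ell(e^{-u})$ and
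\[
F(c,u)=\rho(u)\bigl(1-u+\log(c/\rho(u))\bigr).
\]
Then $c^\star=x\ell(1/x)$, $\wF(U_x,U)=0$ and $\alpha^\star=\ell(1/x)$. Thus \eqref{eq:SPDE} holds, and $D=1/X$ solves $\dot D=D\ell(D)$, which explodes in finite time.

(2) Take $d=2$, $\sigma=(1,0)$ and $\theta=0$. Let $U(t,x)=-\int_\xi^\infty e^{-s}s^{-1}ds$, where $\xi=xe^{W_t^2}$. Then $U_x=e^{-\xi}/x$ and $\delta_x=(0,-\xi U_x)$. The map $U(t,\cdot)$ is onto $\mathcal U=(-\infty,0)$, so we may define $F$ by
\[
F\bigl(t,c,U(t,x)\bigr)=xU_x(t,x)\bigl(1+\log(c/x)\bigr)-b(t,x).
\]
This gives $c^\star=x$ and $\wF(t,U_x,U)=-b$. Hence $U$ is a regular solution (for $I$, see the beginning of Appendix~\ref{app:B}), and $X_t^\star=xe^{-t}$ is global. For a solution of \eqref{eq:Y}, set $\xi_t=I(t,Y_t)e^{W_t^2}$. Then $-\log Y_t=\xi_t+\log\xi_t-W^2_t$ and $dY_t=-\xi_tY_t\,dW_t^2$, whence
\[
d\log\xi_t=\frac{\xi_t(\xi_t-1)}{2(1+\xi_t)}\,dt+dW_t^2 .
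\]
By Feller's test, $\xi$ explodes with positive probability from any starting point, and $Y$ then reaches zero.
\end{proof}

\section{Forward Epstein--Zin recursive aggregator systems}\label{sec:4}

Let $\gamma,\eta\in(0,\infty)\setminus\{1\}$, and set
\[
\lambda=\frac{1-\gamma}{1-1/\eta},\qquad k=-\frac{\gamma\eta}{\lambda},\qquad \mathcal U=\{u:(1-\gamma)u>0\}.
\]
Let $\Psi>0$ be progressive, with $\Psi+\Psi^\eta$ locally integrable. With $z=(1-\gamma)u$, the Epstein--Zin aggregator is given by
\begin{equation}\label{eq:EZ}
(1-\gamma)F(t,c,u)=\lambda\Psi_t\bigl(c^{1-1/\eta}z^{1-1/\lambda}-z\bigr).
\end{equation}
The maximizer in $\wF(t,y,u)$ is $c=(\Psi_tz^{1-1/\lambda}/y)^\eta$. At this point, put
\begin{equation}\label{eq:q}
q=\Psi_t\,c^{1-1/\eta}z^{-1/\lambda}=\Psi_t^\eta\bigl(z\,y^{1/\gamma-1}\bigr)^k .
\end{equation}
Direct substitution gives
\begin{equation}\label{eq:EZid}
\wF=\frac{qz}{\eta-1}-\lambda\Psi_tu,\qquad (1-\gamma)F=\lambda(q-\Psi_t)z,\qquad -F_u=\lambda\Psi_t+(1-\lambda)q .
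\end{equation}
For a regular solution, we regard $z$ and $q$ as fields in $(t,x)$, by taking $u=U$ and $y=U_x$. Then $\alpha^\star=\lambda\Psi+(1-\lambda)q$. Assumption~\ref{asm:loc} and the Lipschitz hypothesis of Theorem~\ref{thm:main}(4) hold automatically.

\subsection{The parameter dichotomy}

\begin{theorem}[Epstein--Zin dichotomy]\label{thm:EZ}
\begin{itemize}
\item[\rm(1)] Let $\lambda>0$. For every market and every $\Psi$, every regular solution is consistent at every $x>0$. In particular, the conclusions of Theorem~\ref{thm:main}(2) and~(4) hold.
\item[\rm(2)] Let $\lambda<0$, and take $n=d=1$, $\sigma=1$, $\theta=0$ and $\Psi=1$. There exist a regular solution on $[0,\infty)$, infinitely differentiable in $x$, and constants $x_0,T_0>0$ with the following property. For every $x\le x_0$, the solution of \eqref{eq:X} reaches zero at time $T_0$, almost surely. Hence no optimal pair exists for $x\le x_0$.
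\end{itemize}
\end{theorem}

The proof of (1) uses the fact that a comparison of $U$ with a power function controls $q$, although $q$ involves the derivative of $U$.

\begin{lemma}\label{lem:q}
Fix $(t,\omega)$ and $\Phi>0$. There is a constant $C=C(\gamma,\eta)$ such that $q(t,\cdot)\le C\Psi_t^\eta\Phi^{-\eta/\lambda}$ in each of the following cases:
\begin{itemize}
\item[\rm(i)] $\eta>1$ and $U(t,x)\ge\Phi x^{1-\gamma}/(1-\gamma)$ for all $x>0$;
\item[\rm(ii)] $\gamma<1$, $\eta<1$ and $U(t,x)\le\Phi x^{1-\gamma}/(1-\gamma)$ for all $x>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y=U_x(t,x)$. In case (i), conjugation gives
\[
U(t,x)\ge\wU(t,y)\ge\frac{\gamma}{1-\gamma}\Phi^{1/\gamma}y^{1-1/\gamma}.
\]
If $\gamma<1$, then $k<0$ and $zy^{1/\gamma-1}\ge\gamma\Phi^{1/\gamma}$. If $\gamma>1$, then $k>0$ and the inequality is reversed. Either way, \eqref{eq:q} yields the claim, since $k/\gamma=-\eta/\lambda$.

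In case (ii), $k>0$, and $U$ is positive and concave, so that $xy\le z/(1-\gamma)$. Inserting this in $z\le\Phi x^{1-\gamma}$ gives $(zy^{1/\gamma-1})^\gamma\le(1-\gamma)^{\gamma-1}\Phi$.
\end{proof}

We shall also test $U$ along the admissible policy $\pi=0$, $c_t=X_t=xe^{-t}$. Let $R_t=z(t,X_t)X_t^{\gamma-1}$. By \eqref{eq:H} and \eqref{eq:EZ},
\begin{equation}\label{eq:R}
dR_t=\Bigl(\lambda\Psi_t\bigl(R_t-R_t^{1-1/\lambda}\bigr)+(1-\gamma)R_t+(1-\gamma)X_t^{\gamma-1}H_t\Bigr)dt+dM_t,
\end{equation}
where $H\le0$ and $M$ is a continuous local martingale.

\begin{proof}[Proof of Theorem~\ref{thm:EZ}]
Part (2) is proved in Appendix~\ref{app:B}. For part (1), we distinguish three regimes.

\step{Step 1. The case $\lambda\ge1$.} Here $\alpha^\star\le\lambda\Psi$, and Theorem~\ref{thm:main}(3) applies.

\step{Step 2. The case $0<\lambda<1$, $\gamma>1$.} By \eqref{eq:H} and \eqref{eq:EZid},
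\[
z(t,X_t^\star)\exp\Bigl(\lambda\int_0^t\bigl(q(s,X_s^\star)-\Psi_s\bigr)ds\Bigr)
\]
is a positive local martingale on $[0,\zeta)$, and so has bounded paths. On $\{\zeta<\infty\}$, we have $X^\star_t\le1$ for $t$ near $\zeta$. Since $z(t,\cdot)$ is decreasing, $z(t,X^\star_t)\ge\min_{s\le\zeta}z(s,1)>0$ for such $t$. It follows that $\int_0^\zeta q(s,X^\star_s)\,ds<\infty$, so $A$ is bounded on $[0,\zeta)$. By Theorem~\ref{thm:main}(1), $\zeta=\infty$ a.s.

\step{Step 3. The case $0<\lambda<1$, $\gamma<1$.} Now $\eta>1$. The weighted arithmetic--geometric mean inequality gives $\lambda R^{1-1/\lambda}+(1-\lambda)R\ge1$. The drift in \eqref{eq:R} is therefore at most $(1+\Psi_t)R_t-\Psi_t$. Put $\Gamma_t=\exp(-\int_0^t(1+\Psi_s)ds)$. The process $\Gamma_tR_t+\int_0^t\Gamma_s\Psi_s\,ds$ is a nonnegative local supermartingale, hence a supermartingale, and
\[
R_t\ge\Phi_t:=\Gamma_t^{-1}\,\E\Bigl[\int_t^\infty\Gamma_s\Psi_s\,ds\Bigm|\mathcal F_t\Bigr].
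\]
The process $\Phi$ is continuous and does not depend on $x$. On $[0,T]$, it dominates the martingale closed by $\int_T^\infty\Gamma_s\Psi_s\,ds\in(0,1]$, so its paths have a positive infimum there. Using rational $x$ and continuity, we obtain $z(t,x)\ge\Phi_tx^{1-\gamma}$ for all $(t,x)$, almost surely. By Lemma~\ref{lem:q}(i),
\[
\alpha^\star(t,x)\le\lambda\Psi_t+C\Psi_t^\eta\Phi_t^{-\eta/\lambda},
\]
and the right-hand side is locally integrable. We conclude by Theorem~\ref{thm:main}(3).
\end{proof}

\begin{remark}
Part (1) covers solutions that violate \eqref{A1}--\eqref{A3}. For instance, let $\eta=1/\gamma>1$, $\Psi=1$, $\theta=0$ and $\delta=0$, and define
\[
I(t,y)=y^{-\eta}/\eta+\exp\bigl(e^{\eta t}y^{-\eta}\bigr)-1,\qquad \wU(t,y)=\int_y^\infty I(t,s)\,ds .
\]
Then $\wU_t=-\wF(y,\hat u)$, so the conjugate of $\wU$ is a regular solution. Its relative risk tolerance $-yI_y/I$ is unbounded at every time.
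\end{remark}

\subsection{Consistency when $\lambda<0$}

Theorem~\ref{thm:EZ}(2) shows that some hypothesis is needed in this regime. Either of the following suffices.

\begin{proposition}\label{prop:neg}
Let $\lambda<0$. A regular solution is consistent at every $x>0$ in each of the following cases:
\begin{itemize}
\item[\rm(i)] $(1-\gamma)U(t,x)\le\Phi_tx^{1-\gamma}$ for all $x>0$, where $\Phi>0$ is progressive and $\Psi^\eta\Phi^{-\eta/\lambda}$ is locally integrable;
\item[\rm(ii)] $\gamma>1$, $\eta>1$, the process $\Psi$ lies between two positive constants, and each $U(\cdot,x)$ is of class $(D)$ on bounded time intervals.
\end{itemize}
\end{proposition}

\begin{proof}
Since $\lambda<0$, the parameters $\gamma$ and $\eta$ lie on the same side of one. Case (i) thus follows from Lemma~\ref{lem:q} and Theorem~\ref{thm:main}(3).

In case (ii), let $p=1-1/\lambda>1$. The drift in \eqref{eq:R} is at least $c_1R^p-c_2R$, for constants $c_1,c_2>0$ independent of $x$. Since $z(t,\cdot)$ is monotone, $R$ is of class $(D)$ on bounded intervals. Fix $t$ and $C>0$, and suppose that $E=\{R_t>C\}$ has positive probability. The function $\chi(s)=\E[e^{c_2(s-t)}R_s\mid E]$ is bounded on $[t,t+1]$. Localization, the class $(D)$ property and Jensen's inequality give
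\[
\chi(s)\ge C+c_3\int_t^s\chi(r)^p\,dr,\qquad c_3=c_1e^{-c_2(p-1)} .
\]
If $(p-1)c_3C^{p-1}>1$, this forces $\chi$ to blow up before $t+1$, a contradiction. For such a $C$, we thus have $R_t\le C$ a.s.\ for all $t$ and $x$. By continuity, (i) holds with $\Phi=C$.
\end{proof}

\begin{remark}
The aggregator \eqref{eq:EZ} is convex in $u$ if $\gamma\eta\ge1$ and jointly concave if $\gamma\eta\le1$ \citep[Appendix~C]{BMZ26}. Theorem~\ref{thm:dual}(2) therefore applies to every consistent Epstein--Zin system. We do not know whether, for $\lambda>0$ and incomplete markets, the alternative \eqref{eq:D1} or \eqref{eq:D2} can be dropped from Theorem~\ref{thm:dual}(1).
\end{remark}

\appendix

\section{Detailed proofs for the admissibility and duality results}\label{app:A}

We repeatedly use that a nonnegative continuous local martingale on a stochastic interval $[0,\zeta)$ has a finite limit as $t\uparrow\zeta$. Indeed, it is a time-changed Brownian motion that is bounded below.

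For a field $a\in\Lloc^1$, consider the equation
\begin{equation}\label{eq:a}
dX_t=\sigma^\star(t,X_t)^\top(\theta_t\,dt+dW_t)+a(t,X_t)\,dt,\qquad X_0=x .
\end{equation}
By Definition~\ref{def:reg}, $\sigma^\star$ and $\sigma^\star_x$ belong to $\Lloc^2$. The drift $a$ is only continuous in $x$, so we use the classical monotone approximation.

\begin{lemma}[Local solutions]\label{lem:local}
Equation \eqref{eq:a} has a greatest solution.
\end{lemma}

\begin{proof}
Fix $m$ with $x\in(1/m,m)$, and a locally integrable $K\ge1$ such that $|a|\le K$ on $[1/m,m]$. On this interval, the functions
\[
a^j(t,x)=\sup_{x'\in[1/m,m]}\bigl(a(t,x')-jK_t|x-x'|\bigr)
\]
are bounded by $K_t$ and $jK_t$-Lipschitz. They decrease to $a(t,\cdot)$, uniformly by Dini's theorem. Extend $\sigma^\star$, $a$ and $a^j$ to $\R$ by their values at the endpoints. The equation with drift $a^j$ is Lipschitz with integrable constants, and has a unique global solution $X^j$ \citep[Section~3.4]{Kunita90}.

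Suppose that $X'$ solves, on a stochastic interval, the same equation with a drift not exceeding $a^j$. Then $X^j-X'$ solves a linear equation with a nonnegative source, so $X^j\ge X'$ by variation of constants. In particular, $X^j$ decreases in $j$. By dominated convergence for Lebesgue and stochastic integrals, its limit $X^{(m)}$ is finite and solves the extended equation with drift $a$. It also dominates every local solution of that equation.

Each of $X^{(m)}$ and $X^{(m+1)}$ solves the equation of the other until one of them leaves $(1/m,m)$. They therefore coincide until then. Pasting these processes gives the greatest solution.
\end{proof}

\begin{lemma}[Marginal utility dynamics]\label{lem:marg}
The field $\alpha^\star U_x+c^\star U_{xx}$ belongs to $\Lloc^1$. If $X$ solves \eqref{eq:a}, then $D_t=U_x(t,X_t)$ satisfies, up to the lifetime of $X$,
\[
dD_t=\bigl(\alpha^\star U_x+(c^\star+a)U_{xx}\bigr)(t,X_t)\,dt+\Sigma(t,D_t)^\top dW_t .
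\]
\end{lemma}

\begin{proof}
Differentiate \eqref{eq:SPDE} in $x$, and use $\wF_y=-c^\star$ and $\wF_u=-\alpha^\star$. This gives
\[
b_x+U_{xx}\,\theta^\top\sigma^\star+\delta_{xx}^\top\sigma^\star+\tfrac12U_{xxx}|\sigma^\star|^2=\alpha^\star U_x+c^\star U_{xx}.
\]
The left-hand side belongs to $\Lloc^1$. By the It\^o--Ventzel formula, the drift of $D$ is this expression plus $aU_{xx}$, and its volatility is $\delta_x+U_{xx}\sigma^\star=-U_x\theta+Q\delta_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\step{Step 1. Local existence.} Since $c^\star>0>U_{xx}$, Lemma~\ref{lem:marg} and Assumption~\ref{asm:loc} give $c^\star\in\Lloc^1$, and then $\alpha^\star\in\Lloc^1$. Lemma~\ref{lem:local} with $a=-c^\star$ provides $X^\star$. By Lemma~\ref{lem:marg}, $D^\star$ solves \eqref{eq:D}, and
\begin{equation}\label{eq:Ystar}
dY_t^\star=Y_t^\star(-\theta_t+\nu_t^\star)^\top dW_t,\qquad \nu_t^\star=\frac{Q_t\delta_x}{U_x}(t,X^\star_t),\qquad t<\zeta .
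\end{equation}

\step{Step 2. Behavior at the lifetime.} The process $Y^0_tX^\star_t+\int_0^tY^0_sc^\star(s,X^\star_s)\,ds$ is a nonnegative local martingale on $[0,\zeta)$, and so converges. Its second term is nondecreasing, so $Y^0X^\star$ has a finite limit as well. On $\{\zeta<\infty\}$, the process $Y^0$ has a positive limit, and hence $X^\star$ has a finite one. As $X^\star$ leaves every compact subset of $(0,\infty)$, that limit is zero.

On the same event, for each $\epsilon>0$, monotonicity and continuity of $U_x$ give $\liminf_{t\uparrow\zeta}D_t^\star\ge U_x(\zeta,\epsilon)$. By the Inada condition at time $\zeta$, $D^\star_t\to\infty$. On the other hand, $Y^\star$ has a finite limit, by \eqref{eq:Ystar}. Hence $e^{A_t}=D_t^\star/Y_t^\star\to\infty$, which proves (1).

\step{Step 3. The equivalence.} By (1), (c) implies (b). The converse holds because $\alpha^\star\in\Lloc^1$.

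Assume (b). On each $[0,T]$, the path of $X^\star$ stays in a compact subset of $(0,\infty)$. Therefore $c^\star$, $|\sigma^\star|^2/x^2$ and $|\nu^\star|^2$ are locally integrable along $X^\star$. The feedback pair is thus admissible, and $Y^\star$ is a state price density. In \eqref{eq:H} we have $H=0$, so $F(t,c^\star,U)$ is the negative of the drift of $U(t,X_t^\star)$. It is locally integrable, and $V^{\pi^\star,c^\star}$ is a local martingale. This proves (a).

Assume (a). For an optimal pair, $H=0$ in \eqref{eq:H}, so its wealth $X'$ is a global positive solution of \eqref{eq:X}. Since $X^\star\ge X'$ on $[0,\zeta)$, the process $X^\star$ cannot tend to zero in finite time. Now (b) follows from (1).

\step{Step 4. The growth condition.} Work on $\{\zeta<\infty\}$, and let $\bar Y=\sup_{t<\zeta}Y_t^\star<\infty$. For $t$ near $\zeta$, we have $X_t^\star\le1$, so \eqref{eq:osgood} gives $\dot A_t\le K_t\,\ell(\bar Ye^{A_t})$. Hence $\int_0^{A_t}ds/\ell(\bar Ye^s)$ is bounded above as $t\uparrow\zeta$. Since $\int_0^\infty ds/\ell(\bar Ye^s)=\infty$, so is $A_t$. By (1), $\zeta=\infty$ a.s.

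\step{Step 5. Uniqueness and monotonicity.} We have $I_y=1/U_{xx}(t,I)$ and $\delta_{xx}\in\Lloc^2$. The coefficients of \eqref{eq:D} are thus Lipschitz on compact sets, with locally integrable constants for the drift and locally square integrable ones for the volatility. The difference of two solutions solves a homogeneous linear equation. It therefore vanishes identically or never vanishes. For any solution $X$ of \eqref{eq:X}, the process $U_x(t,X_t)$ solves \eqref{eq:D}. As $U_x(t,\cdot)$ is a decreasing bijection of $(0,\infty)$, all assertions in (4) follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
\step{Step 1. Dual consistency.} Let $a=\alpha^\star U_x/|U_{xx}|-c^\star$, which lies in $\Lloc^1$ by Lemma~\ref{lem:marg}. Let $\xi$ be the greatest solution of \eqref{eq:a} started at $I(0,y)$, with lifetime $\zeta'$. By Lemma~\ref{lem:marg}, $Y_t=U_x(t,\xi_t)$ solves \eqref{eq:Y}, with the same lifetime. This solution is unique because $\Sigma$ is locally Lipschitz. Being a positive local martingale, $Y$ has a finite limit at $\zeta'$. On $\{\zeta'<\infty\}$, we therefore have $Y_t\to0$ and $\xi_t\to\infty$.

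Under \eqref{eq:D1}, $\int_0^{\zeta'}|\Sigma(t,Y_t)/Y_t|^2dt$ is finite on this event. Then $\log Y$ has a finite limit, which is impossible. Under \eqref{eq:D2}, $\int_0^ta(s,\xi_s)/\xi_s\,ds$ is bounded above on this event. Moreover,
\[
Y_t^0\,\xi_t\exp\Bigl(-\int_0^ta(s,\xi_s)/\xi_s\,ds\Bigr)
\]
is a positive local martingale. Hence $\xi$ is bounded, which is again impossible. In both cases, $\zeta'=\infty$ a.s.

\step{Step 2. The Fenchel equalities.} The first equality holds because $D^\star=U_x(\cdot,X^\star)$. For the second, write $u^\star=U(t,X_t^\star)$ and $\phi(c,u)=F(t,c,u)+\alpha_t^\star u-D_t^\star c$. The point $(c_t^\star,u^\star)$ is critical for $\phi$. If $F$ is jointly concave, it is a global maximum, which gives the claim. If $F$ is convex in $u$, then for all $c>0$,
\[
\inf_u\phi(c,u)\le\phi(c,u^\star)\le\phi(c_t^\star,u^\star)=\inf_u\phi(c_t^\star,u),
\]
which gives the claim again.
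\end{proof}

\section{Construction of an inconsistent Epstein--Zin solution}\label{app:B}

We call an It\^o field in one spatial variable \emph{smooth} if all its spatial derivatives are jointly continuous, and all spatial derivatives of its drift and volatility lie in $\Lloc^1$ and $\Lloc^2$, respectively. Smooth fields satisfy the regularity required in Definition~\ref{def:reg}(ii). The class is stable under spatial differentiation and, by the It\^o--Ventzel formula, under composition \citep[Chapter~3]{Kunita90}.

It is also stable under inversion. Let $\phi$ be smooth, with characteristics $(\phi^0,\phi^1)$, and let each $\phi(t,\cdot)$ be a diffeomorphism between two fixed intervals. The equation
\[
d\xi_t=-\Bigl(\frac{\phi^0}{\phi_x}-\frac{(\phi^1)^\top\phi^1_x}{\phi_x^2}+\frac{\phi_{xx}|\phi^1|^2}{2\phi_x^3}\Bigr)(t,\xi_t)\,dt-\frac{(\phi^1)^\top}{\phi_x}(t,\xi_t)\,dW_t
\]
has locally Lipschitz coefficients and keeps $\phi(t,\xi_t)$ constant. Its solution is therefore the inverse field, and this field is smooth.

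\subsection*{Reduction to a first order equation}

Let $k>0$ and $\beta\ne0$. For functions of $r\in\R$, with primes denoting derivatives in $r$, set
\[
N(g)=g^k\bigl(g'+g/k\bigr),\qquad Lg=g+g'/\beta,\qquad w(r)=1+e^{-r/(k+1)},
\]
\[
\|g\|_m=\max_{i\le m}\sup_r|g^{(i)}(r)|,\qquad |g|_m=\max_{i\le m}\sup_r\frac{|g^{(i)}(r)|}{w(r)} .
\]

\begin{proposition}\label{prop:g}
There exist $T>0$ and a smooth field $g$ on $[0,T]\times\R$, with deterministic initial value, that solves
\begin{equation}\label{eq:g}
dg(t,r)=N(g)(t,r)\,dt+\varsigma(t,r)\,dW_t
\end{equation}
for some field $\varsigma$ and has, almost surely, the following properties:
\begin{itemize}
\item[\rm(i)] $g\ge1$, $Lg\ge1/6$ and $g(T,\cdot)\equiv1$;
\item[\rm(ii)] $\sup_{t\le T}|g(t)|_1<\infty$ and $\int_0^T|\varsigma(t)|_0^2\,dt<\infty$;
\item[\rm(iii)] each solution of $\dot\rho_t=-g(t,\rho_t)^k$ with $\rho_0\le0$ is finite on $[0,T)$ and tends to $-\infty$ as $t\uparrow T$.
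\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:EZ}(2), given Proposition~\ref{prop:g}]
Since $\lambda<0$, we have $k=-\gamma\eta/\lambda>0$. Set
\[
\mu=1+\frac1k=\frac{1-\lambda}{\gamma}>1,\qquad \beta=(1-\gamma)\mu .
\]

\step{Step 1. Change of time.} Extend $g$ to $[T,T+1)$ by $g=(T+1-t)^{-1/k}$, which solves \eqref{eq:g} with $\varsigma=0$. Let $\tau(t)=(T+1)(1-e^{-\eta t})$. Construct $g$ from the Brownian motion whose value at time $\tau(t)$ is $\int_0^t\dot\tau(s)^{1/2}dW_s$. Then
\[
\hat g(t,r)=\bigl(\eta(T+1)\bigr)^{1/k}g(\tau(t),r)
\]
is a smooth adapted field on $[0,\infty)\times\R$, with drift $e^{-\eta t}N(\hat g)$.

\step{Step 2. The conjugate field.} Let $r(t,y)=(\lambda t-\log y)/(1-\lambda)$, and define
\[
\wU(t,y)=\frac{1-\lambda}{1-\gamma}\;y\int_{-\infty}^{r(t,y)}e^{\mu s}\,\hat g(t,s)\,ds .
\]
The function $e^{\mu s}w(s)^{k+1}$ is integrable at $-\infty$ and vanishes there. By (ii), the integral converges, and the ordinary and stochastic Fubini theorems apply to it. Thus $\wU$ is smooth. Differentiation and integration by parts give, with $r=r(t,y)$,
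\[
\hat u:=\wU-y\wU_y=\frac{y\,e^{\mu r}\hat g(t,r)}{1-\gamma},\qquad
I:=-\wU_y=\mu\int_{-\infty}^re^{\mu s}L\hat g(t,s)\,ds .
\]
By (i), $\hat u$ takes values in $\mathcal U$, and $I(t,\cdot)$ is a decreasing diffeomorphism of $(0,\infty)$ for every $t$. Since $y^{1/\gamma}=e^{\lambda t/\gamma-\mu r}$, formula \eqref{eq:q} with $z=(1-\gamma)\hat u$ becomes $q=e^{-\eta t}\hat g(t,r)^k$.

Next, $e^{\mu r}N(\hat g)=(e^{\mu r}\hat g^{k+1})'/(k+1)$ and $\partial_tr=\lambda/(1-\lambda)$. The drift of $\wU$ is therefore
\[
\widetilde b=\lambda\hat u+\frac{1-\lambda}{k+1}\,q\hat u=\lambda\hat u+\frac{1-\gamma}{1-\eta}\,q\hat u=-\wF(t,y,\hat u),
\]
where the last equality is \eqref{eq:EZid}.

\step{Step 3. The primal field.} Define $U$ by $U(t,I(t,y))=\hat u(t,y)$. It is smooth, it has conjugate $\wU$, and $U_x(t,I(t,y))=y$. So (i) and (ii) of Definition~\ref{def:reg} hold. The It\^o--Ventzel formula applied to $\wU=U(t,I)-yI$ gives $\widetilde b=b-\delta_x^2/(2U_{xx})$ at $x=I(t,y)$, as in \citet[Lemma~B.1]{BMZ26}. With Step~2, this is \eqref{eq:SPDE} for $\theta=0$ and $P=1$. Hence $U$ is a regular solution.

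\step{Step 4. Ruin.} Here $\Sigma=0$, so $\dot D^\star=(\lambda+(1-\lambda)q)D^\star$. The process $\rho_t=r(t,D_t^\star)$ thus satisfies
\[
\dot\rho_t=-q=-\dot\tau(t)\,g(\tau(t),\rho_t)^k .
\]
If $x\le x_0:=I(0,1)$, then $\rho_0\le0$. By (iii), $D^\star$ tends to infinity at time $T_0=\tau^{-1}(T)$, and not before. Hence $X^\star$ reaches zero at $T_0$. By Theorem~\ref{thm:main}(2), no optimal pair exists.
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:g}}

We first find a deterministic profile $p$ that has properties (i) and (iii) and grows more slowly than \eqref{eq:g} prescribes. We then solve \eqref{eq:g} explicitly on a sequence of short intervals. At the start of each, a local martingale that falls rapidly to zero removes the excess of $g$ over $p$.

\step{Step 1. A deterministic profile.} Let $\epsilon>0$ satisfy $2\epsilon(k+1)^2\le1$ and $4\epsilon\le|\beta|$; it will be decreased below. Set $T=2/(\epsilon k)$ and, for $t<T$,
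\[
h(t)=(1-t/T)^{1/(\epsilon k)},\qquad \psi(t,r)=h^\epsilon(h+e^r)^{-2\epsilon},\qquad p=1+\psi,\qquad s=\frac{e^r}{h+e^r}\in(0,1).
\]
The function $h$ is convex, and $\dot h=-\frac12h^{1-\epsilon k}$. We have
\[
s'=s(1-s),\qquad \psi'=-2\epsilon s\psi,\qquad p_t=\tfrac\epsilon2h^{-\epsilon k}\psi\,(1-2s).
\]
In particular, $|p^{(i)}|\le C_i\,\epsilon\,p$ for $i\ge1$. With constants depending only on $k$ and $\beta$, it follows that
\[
Lp=(1+O(\epsilon))\,p,\qquad LN(p)=\bigl(1/k+O(\epsilon)\bigr)p^{k+1}.
\]
Furthermore,
\[
Lp_t=\tfrac\epsilon2h^{-\epsilon k}\psi\,\bigl[(1-2s)(1-2\epsilon s/\beta)-2s(1-s)/\beta\bigr].
\]
The bracket is bounded and Lipschitz in $s$, uniformly in $\epsilon$, and is at most $-1/2$ at $s=1$. It is thus negative for $s\ge s_0$, where $s_0<1$ depends only on $\beta$. For $s\le s_0$, the identity $\psi=h^{-\epsilon}(1-s)^{2\epsilon}$ gives $h^{-\epsilon k}\le\psi^k/(1-s_0)$. Hence $Lp_t\le C\epsilon\,p^{k+1}$ everywhere. We now fix $\epsilon$ so small that
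\begin{equation}\label{eq:sub}
Lp\ge\frac12,\qquad L\bigl(N(p)-p_t\bigr)\ge\frac1{2k}\qquad\text{on }[0,T)\times\R .
\end{equation}
Finally, $\psi\le h^\epsilon\max(1,e^{-2\epsilon r})$ and $2\epsilon(k+1)\le1/(k+1)$. For every $m$, this gives
\begin{equation}\label{eq:weights}
|p(t)-1|_m\le C_mh^\epsilon,\qquad |N(p)(t)-p_t(t)|_m\le C_m\bigl(1+h^{\epsilon-\epsilon k}\bigr).
\end{equation}
The function $h^{\epsilon-\epsilon k}=-2\dot hh^{\epsilon-1}$ is monotone and integrable on $[0,T)$.

\step{Step 2. Explicit solutions on one interval.} Fix a time $t_j$ and put $f_j=p(t_j,\cdot)$. Let $\varphi_j$ be an $\mathcal F_{t_j}$-measurable smooth function with all derivatives bounded and $\inf L\varphi_j>0$. Then $\inf\varphi_j>0$, because
\[
\varphi_j(r)=\int_0^\infty e^{-v}\,L\varphi_j(r-v/\beta)\,dv .
\]
Let $S\ge0$ be a local martingale with $S_{t_j}=1$ and $dS_t=\upsilon_t\,dW_t$. For $t\ge t_j$, define
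\[
M_t=f_j+S_t\varphi_j,\qquad B_t=1-\int_{t_j}^tM_v^k\,dv,\qquad J_t(r)=r+\log B_t(r).
\]
As long as $\|\log B_t\|_1\le1/2$, the map $J_t$ is a diffeomorphism of $\R$, and we set
\[
\cC_t\chi=\bigl(\chi B_t^{-1/k}\bigr)\circ J_t^{-1},\qquad g(t,\cdot)=\cC_tM_t=\cC_tf_j+S_t\,\cC_t\varphi_j .
\]
The processes $B$ and $J$ are continuously differentiable in $t$, and
\begin{equation}\label{eq:char}
\partial_tJ_t=-g(t,J_t)^k,\qquad d\bigl(M_tB_t^{-1/k}\bigr)=\frac1k\,g(t,J_t)^{k+1}dt+\varphi_jB_t^{-1/k}dS_t .
\end{equation}
By the chain rule, $g$ is a smooth solution of \eqref{eq:g}, with $g(t_j,\cdot)=f_j+\varphi_j$ and $\varsigma=\upsilon_t\,\cC_t\varphi_j$. Clearly $g\ge1$. Differentiating $g(t,J_t)=M_tB_t^{-1/k}$ in $r$ gives, with $\kappa=1-1/(k\beta)$,
\begin{equation}\label{eq:Lg}
Lg(t,J_t)\,J_t'=B_t^{-1/k}\bigl(LM_t+\kappa M_t(\log B_t)'\bigr).
\end{equation}

Two more consequences of the chain rule will be used. Both hold on the set $\|\log B\|_{m+1}\le1/2$.
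\begin{itemize}
\item We have $|\cC\chi|_m\le C_m|\chi|_m$, where $C_m$ depends only on $m$ and $k$. Here we use that $J$ moves points by at most $1/2$.
\item For fixed $f_j$, the map $B\mapsto\cC f_j$ is continuous from $\|\cdot\|_{m+1}$ to $\|\cdot\|_m$.
\end{itemize}

\step{Step 3. Choice of the partition.} For $m\ge1$, divide the block $[T(1-2^{1-m}),T(1-2^{-m})]$ into finitely many equal intervals. This produces times $0=t_0<t_1<\cdots\uparrow T$. Let $\Delta_j=t_{j+1}-t_j$, and let $m_j$ be the index of the block containing $[t_j,t_{j+1}]$. We require that, for $t\in[t_j,t_{j+1}]$,
\begin{gather}
\|\log B_t\|_{m_j+1}<\frac12,\qquad |\kappa|\,\|f_j\|_0\,\|(\log B_t)'\|_0<\frac14,\qquad \|\cC_tf_j-f_j\|_{m_j}<\frac1{m_j},\label{eq:P1}\\
\bigl\|\cC_{t_{j+1}}f_j-f_{j+1}-\Delta_j\bigl(N(p)-p_t\bigr)(t_j)\bigr\|_{m_j}<\frac{\Delta_j}{4k(1+1/|\beta|)}.\label{eq:P2}
\end{gather}
Consider first $B_t=B_t^0:=1-(t-t_j)f_j^k$, which corresponds to $\varphi_j=0$. Then $\cC_tf_j$ solves $\partial_tg=N(g)$ with initial value $f_j$. On each block, $p\ge1$ and all derivatives of $p$ in $(t,r)$ are bounded. By Taylor's formula, the left-hand sides of \eqref{eq:P1} are $O(\Delta_j)$ and that of \eqref{eq:P2} is $O(\Delta_j^2)$, uniformly on the block. We choose the mesh of each block so that both requirements hold for $B^0$. By continuity, there are constants $d_j>0$ such that they also hold whenever
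\begin{equation}\label{eq:close}
\sup_{t_j\le t\le t_{j+1}}\|B_t-B_t^0\|_{m_j+1}\le d_j .
\end{equation}

\step{Step 4. The local martingales and the induction.} Start with $\varphi_0\equiv1$, and suppose that $\varphi_j$ is given as in Step~2. For an $\mathcal F_{t_j}$-measurable $\vartheta_j\in(0,\Delta_j)$, let $S=S^j$ solve, from time $t_j$,
\[
dS_t=\upsilon_t\,dW_t,\qquad \upsilon_t^2=\vartheta_j^{-1}(1+S_t)^k\bigl(1+\langle S\rangle_t\bigr)^2,\qquad S_{t_j}=1,\quad\langle S\rangle_{t_j}=0,
\]
stopped at its first zero $\tau_j$. This is a locally Lipschitz system for $(S,\langle S\rangle)$. Since $S$ is a time-changed Brownian motion stopped at zero, both components stay bounded, and there is no explosion. Moreover,
\begin{equation}\label{eq:fast}
\int_{t_j}^{\tau_j}(1+S_t)^k\,dt=\vartheta_j\int_{t_j}^{\tau_j}\frac{d\langle S\rangle_t}{(1+\langle S\rangle_t)^2}\le\vartheta_j .
\end{equation}
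In particular, $\tau_j<t_{j+1}$.

The function $M_t/(1+S_t)$ is a convex combination of $f_j$ and $\varphi_j$. Hence there is a finite $\mathcal F_{t_j}$-measurable $\Lambda_j$, independent of $\vartheta_j$, such that
\[
\|M_t^k\|_{m_j+1}+\|f_j^k\|_{m_j+1}\le\Lambda_j(1+S_t)^k .
\]
After $\tau_j$, we have $M_t=f_j$. By \eqref{eq:fast}, $\|B_t-B_t^0\|_{m_j+1}\le\Lambda_j\vartheta_j$ on $[t_j,t_{j+1}]$, and $\|B_t-1\|_{m_j+1}\le\Lambda_j\vartheta_j$ on $[t_j,\tau_j]$. We take $\vartheta_j$ so small that \eqref{eq:close} holds and
\[
|\kappa|\,\|\varphi_j\|_0\,\|(\log B_t)'\|_0\le\inf L\varphi_j\qquad\text{for }t\in[t_j,\tau_j].
\]
Then \eqref{eq:P1} and \eqref{eq:P2} hold. The last factor in \eqref{eq:Lg} equals
\[
\bigl(Lf_j+\kappa f_j(\log B_t)'\bigr)+S_t\bigl(L\varphi_j+\kappa\varphi_j(\log B_t)'\bigr)\ge\tfrac14 .
\]
As $B_t\le1$ and $0<J_t'\le3/2$, we obtain $Lg\ge1/6$ on $[t_j,t_{j+1}]$.

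Now put $\varphi_{j+1}=g(t_{j+1},\cdot)-f_{j+1}=\cC_{t_{j+1}}f_j-f_{j+1}$. All its derivatives are bounded, and \eqref{eq:sub} and \eqref{eq:P2} give $L\varphi_{j+1}\ge\Delta_j/(4k)$. The induction therefore continues, and yields a smooth solution of \eqref{eq:g} on $[0,T)$.

\step{Step 5. Passage to time $T$.} Fix $m$. By \eqref{eq:weights} and \eqref{eq:P2}, for all $j$ with $m_j\ge m$,
\[
|\varphi_{j+1}|_m\le e_{j+1}:=C_m\Delta_j\bigl(1+h(t_j)^{\epsilon-\epsilon k}\bigr).
\]
These bounds are deterministic and summable. Indeed, $h^{\epsilon-\epsilon k}$ is bounded if $k\le1$, and is increasing and integrable if $k>1$.

Each $S^j$ is a time change of a Brownian motion started at one and run until it hits zero. Thus $\mathbb P(\sup S^j>v)\le1/v$ and $\mathbb P(\langle S^j\rangle_{\tau_j}>v)\le v^{-1/2}$. The first bound and the Borel--Cantelli lemma give $e_j\sup S^j\to0$ a.s. The second gives $\E[\min(1,e_j^2\langle S^j\rangle_{\tau_j})]\le2e_j$, so that $\sum_je_j^2\langle S^j\rangle_{\tau_j}<\infty$ a.s. For large $j$, Step~2 and \eqref{eq:P1} yield
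\begin{align*}
\sup_{t_j\le t\le t_{j+1}}|g(t)-1|_m&\le|f_j-1|_m+\frac1{m_j}+C_me_j\sup S^j,\\
\int_{t_j}^{t_{j+1}}|\varsigma(t)|_m^2\,dt&\le C_m^2e_j^2\langle S^j\rangle_{\tau_j}.
\end{align*}
Consequently, $|g(t)-1|_m\to0$ as $t\uparrow T$ and $\int_0^T|\varsigma(t)|_m^2\,dt<\infty$, almost surely and for every $m$. Setting $g(T,\cdot)\equiv1$ gives a smooth solution of \eqref{eq:g} on $[0,T]$ that satisfies (i) and (ii).

\step{Step 6. The characteristics reach $-\infty$.} By \eqref{eq:char}, a solution of $\dot\rho=-g(t,\rho)^k$ satisfies $\rho_t=J_t(\rho_{t_j})$ on $[t_j,t_{j+1}]$. It is thus finite on $[0,T)$. We claim that $e^{\rho_{t_j}}\le h(t_j)$ for all $j$. This holds for $j=0$, because $\rho_0\le0$. If it holds for $j$, then, using $2\epsilon k\le1$,
\[
f_j(\rho_{t_j})^k\ge2^{-2\epsilon k}h(t_j)^{-\epsilon k}\ge\tfrac12h(t_j)^{-\epsilon k}=-\dot h(t_j)/h(t_j).
\]
Since $M\ge f_j$ and $h$ is convex,
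\[
e^{\rho_{t_{j+1}}}=e^{\rho_{t_j}}B_{t_{j+1}}(\rho_{t_j})\le h(t_j)\bigl(1-\Delta_jf_j(\rho_{t_j})^k\bigr)\le h(t_j)+\Delta_j\dot h(t_j)\le h(t_{j+1}).
\]
This proves the claim. As $\rho$ is decreasing and $h(t_j)\to0$, property (iii) follows.\hfill$\square$

\end{document}
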